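\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{{\rm i}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Zeroes of random polynomials on Lipschitz curves\\
Doubling, the Newton--Hadamard polygon, and the sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
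Let $P$ be a random polynomial of degree $n$ whose coefficients satisfy S\"oze's flip condition or
are exchangeable, and let $V$ be the number of edges of its Newton--Hadamard polygon. We prove
that, with high probability, no Lipschitz graph in polar coordinates carries more than
$CV\log^2(2n/V)$ zeroes of $P$. The previous bound was $CV\log^3 n$. The new one is optimal for
all $n$ and $V$, already for real zeroes. For complex exchangeable coefficients, we also prove the
optimal bound $C\log n$ for the expected number of zeroes on any fixed curve of this kind.
\end{abstract}

\section{Introduction}

How many real zeroes can the random polynomial
\[
P(z)=\sum_{k=0}^n\la_kz^k
\]
have, if almost nothing is assumed about its coefficients? For several classical distributions,
Littlewood and Offord~\cite{LO} obtained an upper bound of order $\log^2n$. Kac~\cite{Kac},
Erd\H{o}s and Offord~\cite{EO}, and Ibragimov and Maslova~\cite{IM} showed that for Gaussian,
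Bernoulli and many other i.i.d.\ coefficients the true order is $\log n$. Shepp asked whether the
mean number of real zeroes is at most $C\log n$ for every i.i.d.\ sequence.

S\"oze studied this question in two papers. In~\cite{S2}, Descartes' rule is used to answer it for
real exchangeable coefficients. The paper~\cite{S1} allows complex coefficients of very different
sizes, subject only to a flip condition $(\Theta)$, and counts zeroes on arbitrary Lipschitz graphs
in polar coordinates. Its main theorem bounds their number, with high probability, by
$CV(P)\log^3n$, where $V(P)$ is the number of edges of the Newton--Hadamard polygon. For i.i.d.\
coefficients this gives $C\log^4n$ for the mean number of zeroes on a curve. We know of no later
improvement of either estimate.

Here we find the right order in both. Under a condition weaker than $(\Theta)$, the first bound
becomes $CV(P)\log^2(2n/V(P))$. The classical results might suggest that $CV(P)\log n$ should hold,
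but this is false: our bound is attained for all values of $n$ and $V(P)$. The second bound becomes
$C\log n$, for all complex exchangeable coefficients.

We keep the framework of~\cite{S1}: the reduction to two-valued coefficients, the factor $1-z$, and
Jensen's formula on a Whitney partition, an idea going back to~\cite{LO}. In~\cite{S1}, each piece of
the partition costs $\log^2n$, which is how far $\log|P|$ may drop below the logarithm of the
maximal term. We prove a doubling inequality on circles, which shows that a piece costs only
$\log n$ plus a \emph{second difference} of these drops. The second differences then telescope.
The result on exchangeable coefficients needs a further argument, which compares the zeroes of
two partial sums of $P$.

\section{Main results}

\subsection{Key definitions}

\subsubsection{The vertices}
We use the variable $w=t+\im s$, where $z=e^{-w}$, and put
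\[
Q(w)=P(e^{-w}),\qquad h(t)=\max_{0\le k\le n}\bigl(\log|\la_k|-kt\bigr).
\]
A \emph{vertex} of a convex piecewise linear function is a point where its slope jumps. As
in~\cite{S1}, $V(P)$ is the number of vertices of $h$. They correspond to the edges of the
Newton--Hadamard polygon. If $\la_0\la_n\ne0$, then $1\le V(P)\le n$.

\subsubsection{The curves}
A curve $\Gamma=\{re^{\im\theta(r)}\colon r>0\}$ is \emph{$L$-Lipschitz} if
$|\theta(r_1)-\theta(r_2)|\le L|\log(r_1/r_2)|$. In the $w$-plane it is the graph
$\gamma(t)=t+\im s(t)$ of an $L$-Lipschitz function. We write $N(\Gamma;P)$ for the number of zeroes
of $P$ on $\Gamma$. Zeroes are always counted with multiplicity.

\subsubsection{The properties $(\Theta)$ and $(\Theta_2)$}
The vector $\la=(\la_0,\dots,\la_n)$ has the property $(\Theta)$ of~\cite{S1} if there are random
vectors $\la^+,\la^-$ and a number $a\in\bC$ such that each of the vectors
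$(\la_0^{\sigma_0},\dots,\la_n^{\sigma_n})$, $\sigma\in\{+,-\}^{n+1}$, has the law of $\la$, and
\[
|\la_k^+-\la_k^-|\ge\tfrac12\bigl(|\la_k^+-a|+|\la_k^--a|\bigr)\quad\text{a.s.},\qquad 0\le k\le n.
\]

We allow two coefficients to be flipped together. Split $\{0,\dots,n\}$ into blocks of one or two
elements, let $\beta(k)$ be the block of $k$, and give the blocks independent uniform signs
$\sigma_\beta=\pm1$. The law of
\begin{equation}\label{eq:elem}
\la_k=a+b_k+\sigma_{\beta(k)}d_k,\qquad |b_k|\le2|d_k|,
\end{equation}
with non-random complex $a,b_k,d_k$, will be called \emph{elementary}. We say that $\la$ has the
\emph{property $(\Theta_2)$} if its law is a mixture of elementary laws. By
Lemma~\ref{lem:red} below, this covers both $(\Theta)$ and exchangeability.

\subsection{The main theorem and its sharpness}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let the coefficients of $P$ have the property $(\Theta_2)$, and let $\la_0\la_n\ne0$
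a.s. Then, for all $L\ge0$ and $A>0$, with probability at least $1-n^{-A}$,
\[
\sup\bigl\{N(\Gamma;P)\colon\Gamma\text{ is $L$-Lipschitz}\bigr\}
\le C(A,L)\,V(P)\,\log^2\frac{2n}{V(P)}\,.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is a numerical constant $c>0$ with the following property. For all integers $1\le V\le n$,
there is a random polynomial $P$ of degree $n$, with independent real coefficients satisfying
$(\Theta)$ and $\la_0\la_n\ne0$, such that $V(P)=V$ surely and
\[
\bP\Bigl\{N\bigl((0,\infty);P\bigr)\ge c\,V\log^2\frac{2n}{V}\Bigr\}\ge\frac12\,.
\]
\end{theorem}

\subsection{The case of exchangeable coefficients}

\begin{theorem}\label{thm:exch}
Let $n\ge2$ and let $\la_0,\dots,\la_n$ be exchangeable (for instance, i.i.d.) complex random
variables with $\la_0\ne0$ a.s. Then, for every $L$-Lipschitz curve $\Gamma$,
\[
\bE\bigl[N(\Gamma;P)\bigr]\le C(L)\log n\,.
\]
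\end{theorem}

Kac's theorem shows that this order is optimal. Here the curve is fixed, as in the corollary
of~\cite{S1}. We do not know whether the supremum over $\Gamma$ can be put inside the expectation.

\subsection{A doubling inequality on circles}

The probabilistic input to Theorem~\ref{thm:main} is the following statement. It says that, outside
an event of probability $2^{-m}$, the polynomial obeys a Tur\'an-type inequality
(see~\cite{Nazarov}) as if it had only $Cm$ terms.

\begin{theorem}\label{thm:doubling}
Let $(\la_0,\dots,\la_n)$ have the property $(\Theta_2)$. Let $K\ge\max(n,2)$, $|t|\ge1/K$,
$1/K\le r\le1$, $s_0\in\bR$, and let $m$ be a positive integer. Then, with probability at least
$1-2^{-m}$,
\[
|Q(t+\im s)|\le K^4\Bigl(2+\frac{|s-s_0|}{r}\Bigr)^{Cm}\max_{|s'-s_0|\le r}|Q(t+\im s')|
\qquad\text{for all }s\in\bR,
\]
where $C$ is a numerical constant.
\end{theorem}

\subsection{The reduction to elementary laws}

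\begin{lemma}\label{lem:red}
If $\la$ has the property $(\Theta)$ or is exchangeable, then it has the property $(\Theta_2)$.
\end{lemma}

\begin{proof}
Under $(\Theta)$, choose $\sigma$ uniformly and independently of $\la^\pm$, and condition on
$\la^\pm$. This gives~\eqref{eq:elem} with one-element blocks, $d_k=\frac12(\la_k^+-\la_k^-)$ and
$b_k=\frac12(\la_k^++\la_k^-)-a$.

An exchangeable law is a mixture of uniform random orderings of fixed lists of values. We pair the
values as in~\cite{S1}: remove two at maximal distance, and repeat. At most one stays unpaired. Let
$a$ be a value that survives longest. Then $|u-a|,|u'-a|\le|u-u'|$ for every pair $\{u,u'\}$.
Condition on the set of two positions occupied by each pair. The orders within the pairs are
independent and uniform, which gives~\eqref{eq:elem} with $b_k=\frac12(u+u')-a$ and
$d_k=\pm\frac12(u-u')$. For an unpaired value, $b_k=d_k=0$.
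\end{proof}

Probability estimates pass to mixtures. So in the proofs of Theorems~\ref{thm:main}
and~\ref{thm:doubling} we assume~\eqref{eq:elem}.

\section{Proof of Theorem~\ref{thm:doubling}}

We construct a difference operator of order at most $Cm$ that nearly annihilates the polynomial.
Small shifts were used for a similar purpose, for Rademacher Fourier series, by Nazarov, Nishry and
Sodin~\cite{NNS}. The roots of our operator are chosen greedily, like Leja's interpolation
points~\cite{Leja}.

Put $f(s)=Q(t+\im s)$ and $\mu=\max_{|s-s_0|\le r}|f(s)|$. Let $\eta_0=r/(20m)$ and
$\delta=\eta_0/(4K)$. For each integer $k\ge1$, the set of $\eta\in[0,2\pi]$ with
$|e^{\im k\eta}-1|<\delta$ has measure at most $\pi\delta$. Hence there is
$\eta\in[\eta_0,2\eta_0]$ such that $q=e^{-\im\eta}$ satisfies
\[
|q^k-q^{k'}|\ge\delta,\qquad 0\le k<k'\le n.
\]
The shift $Tf(s)=f(s+\eta)$ multiplies $e^{-\im ks}$ by $q^k$.

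\subsection{The greedy choice of roots}
Start with $\Phi_0=1$. Given the polynomial $\Phi_j$, let
\[
\rho_j=\max_k|d_k|e^{-kt}|\Phi_j(q^k)|,
\]
let $k_j$ attain this maximum, and put $\beta_j=\beta(k_j)$ and
$\Phi_{j+1}(X)=\Phi_j(X)\prod_{k\in\beta_j}(X-q^k)$. Then $j\le\deg\Phi_j\le2j$ and
$\rho_{j+1}\le4\rho_j$. None of these objects is random.

\begin{claim}\label{cl:rho}
With probability at least $1-2^{-m}$, we have $\rho_m\le2\cdot4^m\mu/\delta$.
\end{claim}

\begin{proof}
We may assume that $\rho_m>0$. Then the blocks $\beta_0,\dots,\beta_{m-1}$ are distinct. For
$j<m$ put
\[
\Psi_j(X)=\frac{\Phi_{j+1}(X)}{X-q^{k_j}},\qquad \xi_j=\bigl(\Psi_j(T)f\bigr)(s_0).
\]
The variable $\xi_j$ is an affine function of the signs. It does not involve
$\sigma_{\beta_0},\dots,\sigma_{\beta_{j-1}}$, and the coefficient of $\sigma_{\beta_j}$ has
modulus $|d_{k_j}|e^{-k_jt}|\Psi_j(q^{k_j})|\ge\delta\rho_j$. Reveal first the signs of all other
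blocks, and then $\sigma_{\beta_{m-1}},\dots,\sigma_{\beta_0}$, in this order. The step that
reveals $\sigma_{\beta_j}$ determines $\xi_j$, and at least one of its two outcomes gives
$|\xi_j|\ge\delta\rho_j$. So with probability at least $1-2^{-m}$ this inequality holds for some
$j<m$. Since $|\xi_j|\le2^{2j+1}\mu$ and $\rho_m\le4^{m-j}\rho_j$, the claim follows.
\end{proof}

\subsection{Solving the recurrence}
Assume the inequality of Claim~\ref{cl:rho}. To deal with $a$, we multiply by $1-z$, where
$z=e^{-t-\im s}$:
\[
\tilde f(s)=(1-z)f(s)=a(1-z^{n+1})+\sum_k(\la_k-a)(z^k-z^{k+1}),\qquad |\la_k-a|\le3|d_k|.
\]
Let $\Psi$ be the monic polynomial proportional to $(X-1)(X-q^{n+1})\Phi_m(X)\Phi_m(X/q)$. Its
roots $\zeta_1,\dots,\zeta_p$ are unimodular, and $2m\le p\le6m$. Both $|\Psi(q^k)|$ and
$|\Psi(q^{k+1})|$ are at most $4^{m+1}|\Phi_m(q^k)|$. Therefore, on the whole line,
\[
|\Psi(T)\tilde f|\le3(n+1)4^{m+1}(1+e^{-t})\rho_m\le\mu':=C^mK^3(1+e^{-t})\mu.
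\]
Also, $|\tilde f|\le\mu'$ on $[s_0,s_0+p\eta]\subset[s_0,s_0+r]$.

Fix $s_1\in[s_0,s_0+\eta)$, and let $y^{(j)}_l$, $l\in\bZ$, be the value of
$(T-\zeta_1)\cdots(T-\zeta_j)\tilde f$ at $s_1+l\eta$. Then
\[
y^{(j)}_{l+1}=\zeta_{j+1}y^{(j)}_l+y^{(j+1)}_l,\qquad |y^{(j)}_0|\le2^p\mu',\qquad|y^{(p)}_l|\le\mu'.
\]
Induction on $p-j$ and $|l|$, with Pascal's rule, gives
$|y^{(j)}_l|\le2^p\mu'\binom{|l|+p-j}{p-j}$. Thus, for $s=s_1+l\eta$,
\[
|\tilde f(s)|\le\mu'\Bigl(2e\Bigl(1+\frac{|l|}p\Bigr)\Bigr)^p
\le\mu'\Bigl(2+\frac{|s-s_0|}r\Bigr)^{Cm}.
\]
It remains to divide by $|1-z|\ge|1-e^{-t}|\ge(1+e^{-t})/(3K)$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}

In this section, constants may depend on $A$ and $L$. Since $N(\Gamma;P)\le n$, we may assume that
$n$ is large. We write $V=V(P)$.

\subsection{Preliminaries}

\subsubsection{}
We use two classical forms of Jensen's formula. If $f$ is bounded and analytic in a closed vertical
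strip, then at each interior point $w$,
\begin{equation}\label{eq:PJ}
\log|f(w)|+\sum_{f(\zeta)=0}\mathcal G(w,\zeta)\le\int\log|f|\,{\rm d}\,{\rm hm}_w,
\end{equation}
where $\mathcal G$ and ${\rm hm}_w$ are the Green function and the harmonic measure of the strip.
If $\cD$ is a closed disk and $f$ is analytic in the concentric disk $2\cD$ of twice the radius,
then $f$ has at most $C\log(\sup_{2\cD}|f|/\sup_{\cD}|f|)$ zeroes in $\cD$. We call this
\emph{Jensen's bound}.

\subsubsection{}\label{sss:dom}
If $h$ is linear on $[t-2,t+2]$, with slope $-\nu$, then $|\la_k|e^{-kt}\le e^{h(t)-2|k-\nu|}$ for
all $k$. Hence $|Q(w)-\la_\nu e^{-\nu w}|\le\frac13|\la_\nu e^{-\nu w}|$ on the line $\re w=t$, and
$Q$ has no zeroes there.

\subsubsection{}
Cut the $t$-axis into the unit intervals $J=[l+\frac13,l+\frac43]$, $l\in\bZ$. Let $J'$ and $J^*$
be the closed $1$- and $2$-neighbourhoods of $J$, and let $N(J)$ be the number of zeroes of $Q$ on
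$\gamma(J)$. Let $v=v(J)$ be the number of vertices of $h$ in $J^*$. Let $-\nu_+$ and $-\nu_-$ be
the slopes of $h$ just to the left and just to the right of $J^*$, and put $B=B(J)=\nu_+-\nu_-$.
Then
\begin{equation}\label{eq:sums}
v\le B,\qquad V\le\sum_Jv(J)\le6V,\qquad\sum_JB(J)\le6n.
\end{equation}
If $v=0$, then $N(J)=0$. From now on we consider only the intervals with $v\ge1$.

Comparing the $k$-th term with the terms of indices $\nu_\pm$ at the ends of $J^*$, we get
\begin{equation}\label{eq:tails}
|\la_k|e^{-kt}\le\exp\bigl(h(t)-\dist(k,[\nu_-,\nu_+])\bigr),\qquad
|Q(t+\im s)|\le(B+3)e^{h(t)},\qquad t\in J'.
\end{equation}
By Cauchy's inequality, each vertical segment of length $2\pi$ contains a point where
$|Q|\ge e^h$. Take such a point on the middle line of the strip over $J'$, within distance $\pi$ of
the curve, and apply~\eqref{eq:PJ} to $Q(w)e^{\nu_-w}$. Since $h(t)+\nu_-t$ is $B$-Lipschitz on
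$J'$, this gives the crude bound
\begin{equation}\label{eq:crude}
N(J)\le CB(J).
\end{equation}

\subsection{Regular polynomials}
Let $K\ge2$ be a power of two and let $m\ge1$. We call $Q$ \emph{$(K,m)$-regular} on a set
$I\subset\bR$ if
\begin{equation}\label{eq:reg}
|Q(t+\im s)|\le\Bigl(2+\frac{|s-s_0|}r\Bigr)^m\max_{|s'-s_0|\le r}|Q(t+\im s')|
\end{equation}
for all $t\in I\cap(\frac13+K^{-1}\bZ)$, $r\in[1/K,1]$ and $s,s_0\in\bR$. This property persists when
$K$ decreases. By Cauchy's inequality, it implies that for the same $t,r,s_0$,
\begin{equation}\label{eq:depth}
\max_{|s'-s_0|\le r}\log|Q(t+\im s')|\ge h(t)-m\log(6K).
\end{equation}

\begin{claim}\label{cl:reg}
If the coefficients have the property $(\Theta_2)$ and $n\le K$, then $Q$ is
$(K,C(A)\log K)$-regular on $\bR$ with probability at least $1-K^{-A}$.
\end{claim}

\begin{proof}
Under~\eqref{eq:elem} each coefficient takes at most two values. So all possible vertices lie in a
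fixed set of at most $CK^2$ points. At distance more than $2$ from this set, \eqref{eq:reg} holds
by~\ref{sss:dom}. This leaves $CK^3$ values of $t$, all with $|t|\ge1/(3K)$. For each of them, apply
Theorem~\ref{thm:doubling}, with $4K$ in place of $K$, to all dyadic radii in $[1/(4K),1]$ and all
centers in $(4K)^{-1}\bZ\cap[0,7]$. There are at most $CK^5$ tests, so an exponent $m=C(A)\log K$
suffices for the union bound. Modulo $2\pi$, each interval of radius $r\in[1/K,1]$ contains a tested
interval of radius at least $r/4$. This gives~\eqref{eq:reg} with a larger $C(A)$.
\end{proof}

\subsection{The telescoping estimate}

\begin{lemma}\label{lem:tele}
If $K\ge B(J)$ and $Q$ is $(K,m)$-regular on $J'$, then, for every $L$-Lipschitz curve,
\[
N(J)\le C(L)\,m\log K\cdot\min\bigl(v(J),\sqrt K\bigr).
\]
\end{lemma}

\begin{proof}
Translate the $t$-axis so that $J=[0,1]$ and $J'=[-1,2]$. The grid becomes $K^{-1}\bZ$. Put
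$u=\min(v,\sqrt K)$. Let $\eps=1/K$ if $v\le\sqrt K$; otherwise let $\eps$ be the power of two in
$[K^{-1/2},2K^{-1/2})$. Round each vertex in $J^*$ to a nearest point of $\eps\bZ$, and call the
resulting set $E$. In both cases,
\[
|E|\le Cu,\qquad \eps B\le Cu.
\]

\emph{The partition.} Start from the three unit intervals of $J'$, and bisect an interval $I$ as
long as $|I|>\eps$ and $\dist(I,E)<|I|$. We obtain grid points $-1=t_0<\dots<t_p=2$ with
$p\le Cu\log K$. The function $r(t)=\min(1,\eps+\dist(t,E))$ satisfies $|I|\le r(t)\le5|I|$ on each
final interval $I$. In particular, adjacent intervals have comparable lengths. Put $r_j=r(t_j)$ and
\[
\psi_j=\max_{|s-s(t_j)|\le r_j}\log|Q(t_j+\im s)|,\qquad
\Delta_j\psi=\frac{\psi_{j+1}-\psi_j}{t_{j+1}-t_j}-\frac{\psi_j-\psi_{j-1}}{t_j-t_{j-1}}.
\]

\emph{One strip.} Let $0<j<p$, $d_-=t_j-t_{j-1}$ and $d_+=t_{j+1}-t_j$. Let $N_j$ be the number of
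zeroes on $\gamma([t_j-\frac12d_-,t_j+\frac12d_+])$. Apply~\eqref{eq:PJ} in the strip over
$[t_{j-1},t_{j+1}]$, at the point where $\psi_j$ is attained. By scaling, each of these $N_j$
zeroes contributes at least $c(L)>0$. On the two sides of the strip, regularity gives
\[
\log|Q(t_{j\pm1}+\im s)|\le\psi_{j\pm1}+m\log\Bigl(2+\frac{|s-s(t_{j\pm1})|}{r_{j\pm1}}\Bigr).
\]
These sides have harmonic measures $d_\mp/(d_-+d_+)$, and the harmonic measure decays exponentially
on the scale $r_j$. Therefore
\begin{equation}\label{eq:strip}
cN_j\le\frac{d_+\psi_{j-1}+d_-\psi_{j+1}}{d_-+d_+}-\psi_j+Cm
=\frac{d_-d_+}{d_-+d_+}\,\Delta_j\psi+Cm.
\end{equation}

\emph{Summation.} Let $\omega(t)=\min(r(t),t+1,2-t)$ on $J'$, and $\omega=0$ elsewhere.
Multiply~\eqref{eq:strip} by $\omega(t_j)(d_-^{-1}+d_+^{-1})$. This factor lies in $[0,10]$, and is
at least $2$ when $t_j\in J$. Summing, we get
\begin{equation}\label{eq:sum}
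cN(J)\le\sum_{0<j<p}\omega(t_j)\Delta_j\psi+Cmp.
\end{equation}
Write $\psi_j=h(t_j)+e_j$. By~\eqref{eq:tails} and~\eqref{eq:depth}, $|e_j|\le Cm\log K$. Let
$\tilde\omega$ interpolate $\omega$ linearly between the points $t_j$ and vanish outside $J'$. At
the vertices of $h$ we have $\tilde\omega\le C\eps$, so
\[
\sum_{0<j<p}\omega(t_j)\Delta_jh=\int\tilde\omega\,{\rm d}h'\le C\eps B\le Cu.
\]
The function $\omega$ has at most $Cu$ linear pieces, with slopes $0,\pm1$. The slopes of
$\tilde\omega$ are averages of $\omega'$ over consecutive intervals, so the total variation of
$\tilde\omega'$ on $\bR$ is at most $Cu$. Summing by parts twice, we obtain
\[
\sum_{0<j<p}\omega(t_j)\Delta_je
=\sum_{j=0}^pe_j\bigl(\tilde\omega'(t_j+0)-\tilde\omega'(t_j-0)\bigr)\le Cu\,m\log K.
\]
Substituting these two estimates into~\eqref{eq:sum} proves the lemma.
\end{proof}

Take $K\in[n,2n)$. Claim~\ref{cl:reg}, Lemma~\ref{lem:tele} and~\eqref{eq:sums} show that, with
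probability at least $1-n^{-A-1}$, every $L$-Lipschitz curve carries at most $CV\log^2n$ zeroes.
This is the required bound whenever $V\le n^{9/10}$.

\subsection{Polygons with many edges}
For larger $V$, we apply Claim~\ref{cl:reg} to short sections of $Q$. Let $K\ge K_0$ be a power of
two, where $K_0=K_0(A)$ is large. A \emph{$K$-window} is a non-empty set of indices
$W=[jK,(j+4)K)\cap\{0,\dots,n\}$, where $j\ge-1$ is an integer. Up to an exponential factor, the sum
$Q_W=\sum_{k\in W}\la_ke^{-kw}$ is again of the form~\eqref{eq:elem}, with degree less than $4K$.
Call $W$ \emph{bad} if $Q_W$ is not $(K,m_K)$-regular on $\bR$. By Claim~\ref{cl:reg}, we can choose
$m_K=C\log K$ so that this has probability at most $K^{-10(A+2)}$.

\begin{claim}\label{cl:windows}
With probability at least $1-Cn^{-A-1}$, there are no bad $K$-windows with $K>n^{1/10}$, and for each
$K\le n^{1/10}$ there are at most $3nK^{-3}+n^{2/3}$ of them.
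\end{claim}

\begin{proof}
The first assertion is a union bound. For $K\le n^{1/10}$, the number of bad $K$-windows has mean at
most $3nK^{-3}$. It is a function of at most $n+1$ independent signs, and changing one sign changes
it by at most $8$. By the bounded differences inequality~\cite{McD}, such a function exceeds its
mean by $x$ with probability at most $\exp(-x^2/(32(n+1)))$. Take $x=n^{2/3}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Suppose that $V>n^{9/10}$ and that the event of Claim~\ref{cl:windows} occurs. For each $J$, let
$K=K(J)$ be the least power of two not smaller than $\max(B(J),K_0,n/V)$. There are at most $6V$
intervals $J$, so $\sum_JK(J)\le Cn$. Assign to $J$ a $K$-window $W$ containing all indices within
distance $K$ of $[\nu_-,\nu_+]$.

Suppose that $W$ is not bad. Over $J'$, the sums $Q$ and $Q_W$ have the same function $h$, and
by~\eqref{eq:tails},
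\[
|Q-Q_W|\le2e^{h-K}\le\tfrac12(6K)^{-m_K}e^h,
\]
provided that $K_0$ is large. Together with~\eqref{eq:depth} for $Q_W$, this shows that $Q$ is
$(K,m_K+2)$-regular on $J'$. Lemma~\ref{lem:tele} now gives
\[
N(J)\le C\log^2K\cdot\min(v,\sqrt K)\le Cv\log^2\frac{e^2K}v\,.
\]
For the last step, consider the cases $v\le K^{3/4}$ and $v>K^{3/4}$ separately. The function
$\log^2(e^2x)$ is concave for $x\ge1$. Hence, by~\eqref{eq:sums}, the sum of these bounds over $J$ is
at most $CV\log^2(Cn/V)\le C'V\log^2(2n/V)$.

The intervals assigned to one bad $K$-window satisfy $\sum B(J)\le6\cdot4K$. So,
by~\eqref{eq:crude}, all bad windows together contribute at most
\[
C\sum_{n/V\le K\le n^{1/10}}K\bigl(3nK^{-3}+n^{2/3}\bigr)\le C\bigl(V+n^{23/30}\bigr)\le CV,
\]
where $K$ runs over powers of two. The exceptional events do not depend on the curve, and their total
probability is at most $Cn^{-A-1}\le n^{-A}$. \hfill$\Box$

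\section{Proof of Theorem~\ref{thm:sharp}}

The property $(\Theta)$ holds for independent real coefficients with median zero, and this leaves
their means free. We choose the means so that $\bE P$ changes sign about $\log(n/V)$ times on each
dyadic scale, while still dominating the fluctuations.

\subsection{The construction}
Let $d=\lfloor n/V\rfloor$ and $\alpha=(\log d)/(10\pi)$. Choose integers $0=k_0<\dots<k_V=n$ with
gaps at least $d$. Let $\varphi$ be a continuous function with slope $4j$ on $[k_{j-1},k_j]$. With
independent uniform signs $\sigma_k$, put
\[
\la_k=e^{-\varphi(k)}\cdot
\begin{cases}
2\sigma_k,&k\in\{k_0,\dots,k_V\},\\
\sigma_k+\cos\bigl(\alpha\log(k-k_{j-1})\bigr),&k_{j-1}<k<k_j.
\end{cases}
\]
The origin lies between the two values of each $\la_k$. So $(\Theta)$ holds with $a=0$, with
$\la^+=\la$, and with $\la^-$ obtained by reversing all signs $\sigma_k$. We have
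$|\la_k|\le2e^{-\varphi(k)}$, with equality at each $k_j$. Hence the vertices of $h$ are exactly
$-4,-8,\dots,-4V$, and $V(P)=V$.

\subsection{Counting the sign changes}
By~\ref{sss:dom}, $P(e^{4j+2})$ has the sign $\sigma_{k_j}$, for $0\le j\le V$. So, with probability
at least $\frac12$, there are at least $V/2$ positive zeroes. This settles the case of bounded $d$.

Now let $d$ be large, let $1\le j\le V$, and let $x=e^{4j-t}$ with $d^{-3/4}\le t\le d^{-1/2}$.
Divide $P(x)$ by the positive number $e^{-\varphi(k_{j-1})}x^{k_{j-1}}$. The terms with
$k\notin(k_{j-1},k_j)$ contribute $O(1)$, since they are bounded by two geometric series. For the
means of the remaining terms, we compare the sum with an integral. The function
$\xi^{\im\alpha}e^{-\xi t}$ has variation $O(\log^2d)$ on $[1,\infty)$, and its sum over the integers
$\xi\ge d$ is absolutely $O(1)$. Thus the normalized value of $P(x)$ is
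\[
\re\bigl(c_\alpha t^{-1-\im\alpha}\bigr)+O(\log^2d)+\sum_{0<l<k_j-k_{j-1}}\sigma_{k_{j-1}+l}\,e^{-lt},
\qquad c_\alpha=\int_0^\infty\xi^{\im\alpha}e^{-\xi}\,{\rm d}\xi.
\]
Euler's reflection formula gives $|c_\alpha|^2=\pi\alpha/\sinh(\pi\alpha)\ge e^{-\pi\alpha}=d^{-1/10}$.

Our range of $t$ contains $q\ge\frac{\alpha}{4\pi}\log d-1\ge c\log^2d$ points where
$c_\alpha t^{-\im\alpha}$ is real. At these points the first term alternates in sign and has modulus
at least $d^{-1/20}/t$. The random sum has variance at most $1/t$. By Chebyshev's inequality, at
each point the sign of $P$ differs from that of the first term with probability at most
$Cd^{1/10}t\le Cd^{-2/5}$. By Markov's inequality, with probability at least $1-Cd^{-2/5}\ge\frac12$
this happens at no more than one eighth of all $Vq$ points. Then $P$ has at least
$V(q-1)-Vq/4\ge cV\log^2d$ positive zeroes. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:exch}}

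In this section, constants may depend on $L$. Reversing the order of the coefficients, we see that
it suffices to count the zeroes on $\gamma([0,\infty))$.

\subsection{Doubling the number of terms}
Let $Q_M(w)=\sum_{k<M}\la_ke^{-kw}$, and let $h_M$ be the corresponding function $h$. Let $Z_M$ be
the number of zeroes of $Q_M$ within distance $1/M$ of $\gamma([0,\infty))$. We will show that
\begin{equation}\label{eq:step}
\bE Z_M\le\bE Z_{M'}+C,\qquad M'=\lceil M/2\rceil,\quad 2\le M\le n+1.
\end{equation}
Since $Z_1=0$, this proves the theorem. Always $Z_M\le CM$, so we may assume that $M$ is large. We
condition on the multiset $\{\la_0,\dots,\la_{M-1}\}$. From now on, these coefficients are $M$ fixed
non-zero values in a uniform random order.

Write $F=Q_{M'}$ and $G=Q_M$. Call a zero counted in $Z_M$ \emph{inherited} if it is the center of a
circle of radius at most $1/(2M)$ on which $|G-F|<|F|$. Apply Rouch\'e's theorem to the union of the
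corresponding disks. Since $3/(2M)\le1/M'$, there are at most $Z_{M'}$ inherited zeroes. So we need
to show that \emph{the expected number of the other zeroes is bounded}.

These zeroes come mostly from exceptionally large new coefficients. A similar mechanism, with zeroes
produced by two competing terms, appears in the work of Kabluchko and Zaporozhets~\cite{KZ} on very
heavy tails. Put
\[
\cK=\Bigl\{k\in[M',M)\colon|\la_k|>\max_{l<M/4}|\la_l|\Bigr\}.
\]
If $|\cK|\ge j$, then the $j$ values of largest modulus (with ties broken in advance) all avoid the
positions $l<M/4$. Hence
\begin{equation}\label{eq:K}
\bP\{|\cK|\ge j\}\le(3/4)^j.
\end{equation}

\subsection{The envelope}
For a parameter $y\le M^{1/200}$, let $I(y)=[0,y/M]$, and let $\Omega$ be the $y/M$-neighbourhood
of $\gamma(I(y))$. For $y>M^{1/200}$, let $I(y)=[0,\infty)$ and $\Omega=\bC$. Given $R\ge0$ and
$m\in\{M',M\}$, put
\[
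g_m(t)=\max\bigl(h_m(t),\log R\bigr)\quad(t\ge0),\qquad g_m(t)=g_m(0)-Mt\quad(t<0).
\]
This function is convex, with slopes in $[-M,0]$, and has a vertex at $0$.

\begin{lemma}\label{lem:env}
Let $y_0(L)\le y\le M$. There is a non-random $R=R(y)\ge0$ such that, with probability at least
$1-y^{-4}$, the following hold for $m=M'$ and $m=M$, with $\Lambda=C\log^2y$:
\begin{itemize}
\item[(a)] $g_m$ has at most $C\log y$ vertices, and $|\cK|\le C\log y$;
\item[(b)] $\log|Q_m(w)|\le g_m(t)+\Lambda$ for $w=t+\im s\in\Omega$;
\item[(c)] for each $t\in I(y)$, we have $\log|Q_m|\ge g_m(t)-\Lambda$ at some point within distance
$2(L+1)/M$ of $\gamma(t)$;
\item[(d)] for $w=t+\im s\in\Omega$ with $t\ge0$,
\[
\Bigl|G(w)-F(w)-\sum_{k\in\cK}\la_ke^{-kw}\Bigr|\le\exp\bigl(g_{M'}(t)-\tfrac14Mt+\Lambda\bigr).
\]
\end{itemize}
\end{lemma}

We use two facts about a uniform random permutation $\pi$ of $N$ elements. First, the number $\xi$ of
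its records satisfies $\bE2^\xi=N+1$, since the record indicators are independent with means $1/j$.
Second, we use Bolthausen's theorem~\cite{Bolt}: \emph{if a real $N\times N$ matrix $(a_{kl})$ has
zero row and column sums, and $S=\sum_ka_{k\pi(k)}$ has variance $b^2>0$, then the distribution
function of $S/b$ differs from the standard normal one by at most $CN^{-1}b^{-3}\sum_{k,l}|a_{kl}|^3$.}

\begin{proof}
The bound on $|\cK|$ follows from~\eqref{eq:K}. Note also that
\begin{equation}\label{eq:nonrec}
|\la_k|e^{-kt}\le e^{h_{M'}(t)-Mt/4},\qquad k\in[M',M)\setminus\cK,\quad t\ge0,
\end{equation}
and that a term can be maximal at some $t>0$ only if $|\la_k|$ is a record.

If $y>M^{1/200}$, take $R=0$. Then (a) follows from the bound on records, (b) is trivial, (c) follows
from Claim~\ref{cl:reg} and~\eqref{eq:depth} with $K\in[M,2M)$, and (d) follows
from~\eqref{eq:nonrec}. So assume that $M\ge y^{200}$.

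\smallskip
\emph{Centering.} Put $p=\lceil y^2\rceil$. Declare $p$ of the values \emph{large} and the rest
\emph{small}, and choose $a\in\bC$, in such a way that $\Sigma^2=\sum_{\rm small}|\la_k-a|^2$ is
minimal. Put $u_k=\la_k-a$ and $\tau=\max_{\rm small}|u_k|$. By minimality, the small $u_k$ sum to
zero, and the large ones have modulus at least $\tau$. Let
\[
X=\min\bigl(M,|1-e^{-\gamma(0)}|^{-1}\bigr)\ge\tfrac12,\qquad R=2|a|X+\Sigma.
\]
Small values satisfy $|\la_k|\le R$. So only records among the $p$ large values can appear in $g_m$
above the level $\log R$, and (a) holds with probability at least $1-Cy^{-5}$. Write
\begin{equation}\label{eq:dec}
Q_m=a\chi_m+S_m+\sum_{k<m,\ {\rm large}}u_ke^{-kw},\qquad
\chi_m=\frac{1-e^{-mw}}{1-e^{-w}},\quad S_m=\sum_{k<m,\ {\rm small}}u_ke^{-kw}.
\end{equation}
Put $t_-=\max(-t,0)$. Since $|w-\gamma(0)|\le Cy/M$ in $\Omega$, we have
$|\chi_j|\le CyXe^{Mt_-}$ in $\Omega$ for all $j\le M$. At the points $\gamma(j/M)$, $1\le j\le y$, we
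have $|\chi_m|\ge cX/y$.

\smallskip
\emph{The upper bounds.} Condition on the positions of the large values. For weights $\zeta_k$ on
the other positions, with average $\zeta_*$,
\begin{equation}\label{eq:var}
\bE\Bigl|\sum_{\rm small}u_k\zeta_k\Bigr|^2=\frac{\Sigma^2}{M-p-1}\sum_{\rm small}|\zeta_k-\zeta_*|^2
\le2\Sigma^2\max|\zeta_k|^2.
\end{equation}
Let $S$ be one of the functions $S_{M'}$, $S_M$ and $e^{M'w}(S_M-S_{M'})$. Integrate
$|S|^2e^{-2Mt_-}$ over the $1/M$-neighbourhood of $\Omega$, which has area at most $Cy^2/M^2$.
By~\eqref{eq:var}, Markov's inequality and the mean value inequality on disks of radius $1/M$, with
probability at least $1-y^{-5}$,
\begin{equation}\label{eq:S}
|S(w)|\le Cy^4\,\Sigma\,e^{Mt_-},\qquad w\in\Omega.
\end{equation}
Now~\eqref{eq:dec} gives (b). It also shows that, for $t\ge0$, the function $G-F$ differs from the
sum of its large terms $\la_ke^{-kw}$ by at most $y^CRe^{-M't}$. The at most $p$ large terms outside
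$\cK$ are bounded by~\eqref{eq:nonrec}, and each small term in $\cK$ is at most $Re^{-M't}$. This
gives (d).

\smallskip
\emph{The lower bound.} Fix $t=j/M$ with $1\le j\le y$. Put $w=\gamma(t)$, $z=e^{-w}$ and
$H=\max_{k<m}|u_kz^k|$. It is enough to show that, with probability at least $1-Cy^{-10}$,
\begin{equation}\label{eq:low}
\Sigma+H\le y^C|Q_m(w)|.
\end{equation}
Indeed, \eqref{eq:dec} and~\eqref{eq:S} then give $|a|X\le y^{C}|Q_m(w)|$, and so
$e^{g_m(t)}\le y^{C}|Q_m(w)|$, with larger constants. A union bound over $j$ yields (c).

Put $\delta=y^{-50}$. We first show that, with probability at least $1-Cy^{-10}$,
\begin{equation}\label{eq:H}
H\ge y^{-20}\Sigma\quad\Longrightarrow\quad|Q_m(w)|\ge\delta H.
\end{equation}
At most $p+y^{40}$ of the centered values $u\ne0$ satisfy $|u|\ge y^{-20}\Sigma$. Fix one of them.
Generate the random order by putting $u$ at position $0$, ordering the other values at random, and
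then swapping position $0$ with a uniform position $k$. Condition on the order $(u'_l)$ before the
swap. For $k<m$,
\[
Q_m(w)=c_0+uz^k+u'_k(1-z^k),
\]
where $c_0$ does not depend on $k$. Apart from at most $p+y^{40}\delta^{-2}$ indices $k$, we have
$|u'_k|\le\delta y^{-20}\Sigma$. Suppose that $k$ satisfies this inequality and that \eqref{eq:H}
fails with $H=|uz^k|$. Then $\bigl||c_0|-|u|e^{-kt}\bigr|\le3\delta|u|e^{-kt}$. Since $t\ge1/M$, this
leaves at most $C\delta M+1$ indices $k$. So the probability of a failure with this $u$ is at most
$C\delta+Cy^{140}/M\le Cy^{-50}$. Summing over $u$ proves the assertion about~\eqref{eq:H}.

Suppose that $\tau\ge y^{-19}\Sigma$. With probability at least $1-e^{-y}$, some large value has a
position $k<M/y$. Then $H\ge\tau/e\ge y^{-20}\Sigma$, and~\eqref{eq:H} gives~\eqref{eq:low}.

Suppose that $\tau<y^{-19}\Sigma$. Condition on the positions of the large values, and take
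$\zeta_k=z^k$ for $k<m$ and $\zeta_k=0$ otherwise. Then $|\zeta_k|\ge e^{-1/8}$ for $k\le M/(8y)$,
while $|\zeta_k|\le e^{-1/2}$ for $k\ge M/2$. By~\eqref{eq:var}, the real or the imaginary part of
$S_m(w)$ has variance $b^2\ge c\Sigma^2/y$. Apply Bolthausen's theorem to the corresponding part of
the matrix of products $(\zeta_k-\zeta_*)u$, where $u$ runs over the small centered values. The other
terms of~\eqref{eq:dec} are fixed, so
\[
\bP\bigl\{|Q_m(w)|\le y^{-20}\Sigma\bigr\}\le Cy^{-20}\Sigma/b+C\tau\Sigma^2/b^3\le Cy^{-17}.
\]
Together with~\eqref{eq:H}, this again gives~\eqref{eq:low}.
\end{proof}

\subsection{A rough count}

\begin{claim}\label{cl:rough}
Let $1\le\rho\le\sqrt y$. On the event of Lemma~\ref{lem:env}, each of $F$ and $G$ has at most
$C\rho\log^4y$ zeroes within distance $\rho/M$ of $\gamma(I(y))$.
\end{claim}

\begin{proof}
For $t\in I(y)$, let $d(t)$ be the distance from $t$ to the vertices of $g_m$. If $y\le M^{1/200}$,
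then $d(t)\le y/M$. Otherwise, by~\ref{sss:dom}, only the points with $d(t)\le3$ matter. In both
cases, the relevant part of the neighbourhood is covered by $C\log y$ disks per vertex, with centers
$\gamma(t)$ and radii $\max\bigl(4(L+1)\rho/M,\frac12d(t)\bigr)$. Each doubled disk lies in $\Omega$,
and on it $g_m$ is within $C\rho$ of a linear function, say of slope $-\nu$. By (b), (c) and Jensen's
bound for $Q_m(w)e^{\nu w}$, each disk contains at most $C(\Lambda+\rho)$ zeroes. Now use (a).
\end{proof}

Let $N_y$ be the number of zeroes of $G$ within distance $1/M$ of $\gamma(I(y))$. It is non-decreasing
in $y$ and is at most $CM$. By the claim, $\bP\{N_y>C\log^4x\}\le x^{-4}$ for $y\le x\le M$. Hence
\begin{equation}\label{eq:moment}
\bE N_y^2\le C\log^8y.
\end{equation}

\subsection{Bad cells are rare}
Fix a large constant $Y_0=Y_0(L)$. For $Y=Y_0,2Y_0,4Y_0,\dots$, define the \emph{cell}
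$I_Y=[Y/M,2Y/M]$, as long as $4Y\le M^{1/200}$. For the next value of $Y$, put $I_Y=[Y/M,\infty)$
and stop. By~\eqref{eq:moment}, the remaining segment $[0,Y_0/M]$ contributes $O(1)$ to $\bE Z_M$.

For a given cell, use Lemma~\ref{lem:env} with $y=4Y$, and put $g=g_{M'}$ and $D=Y^{1/10}$. Let
$\cF$ consist of $g$ and the \emph{lines} $\ell_k(t)=\log|\la_k|-kt$, $k\in\cK$. On $t\ge0$, the
difference of any two functions of $\cF$ is strictly monotone and $M$-Lipschitz. Let $\cS$ consist of
the vertices of $g$ and the real parts of the zeroes of $F$ within distance $D^2/M$ of
$\gamma(I(y))$. We call the cell \emph{good} if (a)--(d) hold and, in addition:
\begin{itemize}
\item[(i)] the indices in $\cK$ are at distance at least $MD^{-1/4}$ from each other and from $M'$;
\item[(ii)] at each point of $\cS\cap[Y/(2M),\infty)$, every line differs from $g$ by at least $D^3$;
\item[(iii)] at each point of $[Y/(2M),\infty)$ where two functions of $\cF$ are equal, every other
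line differs from them by at least $D^3$.
\end{itemize}

\begin{claim}\label{cl:good}
The cell $I_Y$ fails to be good with probability at most $CY^{-1/50}$.
\end{claim}

\begin{proof}
Condition on $\la_0,\dots,\la_{M'-1}$. This determines $g$, $\cS$ and the values $\la_k$, $k\in\cK$,
but their positions are uniform distinct points of $[M',M)$. By Lemma~\ref{lem:env} and
Claim~\ref{cl:rough}, we may assume that $|\cK|\le C\log Y$ and $|\cS|\le CD^2\log^4Y$. Then (i) fails
with probability at most $CD^{-1/4}\log^2Y$. Next, fix all of these positions but one, called $k$.
For a given $t\ge Y/(2M)$, at most $2D^3/t+1$ choices of $k$ bring $\ell_k(t)$ within $D^3$ of a given
number. This has probability at most $CD^3/Y$. Conditions (ii) and (iii) involve at most
$|\cK||\cS|+(|\cK|+1)^3$ events of this kind, and the claim follows.
\end{proof}

By~\eqref{eq:moment} and the Cauchy--Schwarz inequality, the cells that are not good contribute at
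most $C\sum_YY^{-1/100}\log^4Y\le C$ to $\bE Z_M$.

\subsection{Zeroes over a good cell}
Let $I_Y$ be good, and let $w_0$ be a zero of $G$ within distance $1/M$ of $\gamma(t_0)$, where
$t_0\in I_Y$. By (d), in the disk of radius $D^2/M$ centered at $\gamma(t_0)$,
\begin{equation}\label{eq:G}
G(w)=F(w)+\sum_{k\in\cK}\la_ke^{-kw}+O\bigl(e^{g(t)-Y/10}\bigr).
\end{equation}
Since $Y_0$ is large, $\Lambda$ is much smaller than the powers of $D$ that occur below.

\begin{claim}\label{cl:inh}
If at $t_0$ one function of $\cF$ exceeds all the others by more than $D$, then $w_0$ is inherited.
\end{claim}

\begin{proof}
If this function were a line, then by (b) one term of~\eqref{eq:G} would dominate, and $G(w_0)$ could
not vanish. So it is $g$, and $|G-F|\le e^{g(t_0)-D/2}$ for $|w-w_0|\le1/M$.

Let $\cD$ be the disk of radius $4(L+1)/M$ centered at $w_0$. By (b), (c) and Jensen's bound, $F$ has
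at most $C\Lambda$ zeroes $\zeta$ in $2\cD$. Dividing by their Blaschke product and using Harnack's
inequality, we get
\[
\log|F(w)|\ge g(t_0)-C\Lambda+\sum_\zeta\log\bigl(M|w-\zeta|\bigr),\qquad w\in\cD.
\]
On the circle $|w-w_0|=r$ we have $|w-\zeta|\ge\bigl|r-|\zeta-w_0|\bigr|$. Averaging over
$0<r<1/(2M)$, we find a circle on which $\log|F|\ge g(t_0)-C'\Lambda>g(t_0)-D/2$.
\end{proof}

In the remaining case, the two largest functions of $\cF$ differ at $t_0$ by at most $D$. We then say
that this pair is \emph{active} in the cell, and we attach $w_0$ to it.

\begin{claim}\label{cl:pair}
In a good cell, at most $C$ zeroes are attached to each active pair.
\end{claim}

\begin{proof}
No three functions of $\cF$ lie within $2D^2$ of each other at $t_0$. Indeed, one of the three would
be a line. By (i), the other two would meet within distance $2D^{9/4}/M$ of $t_0$. There the line
would differ from them by at most $4D^{9/4}$, contrary to (iii). Thus, at $t_0$, all functions
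outside the active pair lie at least $D^2$ below both of its members.

By (i), the two members meet at a point $t_*$ with $|t_*-t_0|\le D^{5/4}/M$. Let $\cD$ be the disk of
radius $D^{3/2}/M$ centered at $\gamma(t_*)$. All zeroes attached to the pair lie in $\frac12\cD$.

Suppose that $g$ belongs to the pair. By (ii), no point of $\cS$ is closer to $t_*$ than $D^3/M$. So
in the disk of radius $D^2/M$ centered at $\gamma(t_0)$, the function $F$ has no zeroes and $g$ is
linear, with some slope $-\nu$, $0\le\nu<M'$. There $g+\Lambda-\log|F|$ is non-negative and harmonic,
and by (c) it is at most $C\Lambda$ at a point near the center. By Harnack's inequality, on $\cD$ it
is at most $C\Lambda$, and its gradient is at most $C\Lambda M/D^2$. Hence, on $\cD$,
\[
F(w)=c_1e^{-\nu w}\bigl(1+O(\Lambda D^{-1/2})\bigr),\qquad |F|\ge e^{g-C\Lambda}.
\]

Differences of functions of $\cF$ change by $O(D^{3/2})$ across $\cD$. So, whether or not $g$ belongs
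to the pair, all other terms of~\eqref{eq:G} are negligible on $\cD$, and
\[
G(w)=c_1e^{-\nu w}\bigl(1+\epsilon(w)\bigr)+c_2e^{-kw},\qquad|\epsilon(w)|\le\tfrac12,\quad w\in\cD.
\]
Here $c_1c_2\ne0$, and $\varkappa=k-\nu$ lies in $[MD^{-1/4},M]$ by (i). At a zero of $G$ we have
$\frac23\le|c_1/c_2|e^{\varkappa t}\le2$, which confines $t$ to an interval of length at most
$2/\varkappa$. Since the curve is Lipschitz, all attached zeroes lie in a disk of radius $C/\varkappa$
centered at $w_0$. On the doubled disk, which lies in $\cD$, the function $|G(w)e^{kw}/c_2|$ is
bounded by a constant. At $w_0+3/\varkappa$ it is at least $1$. Jensen's bound finishes the proof.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:exch}}
A pair is specified by two indices in $\cK$, or by one index together with the symbol $g$. We show
that each pair is active in at most two good cells. Otherwise it is active at points $t_0\in I_Y$ and
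$t_1\in I_{Y_1}$ of two good cells with $Y_1\ge4Y$. Let $\hat g$, $D_1$, $\Lambda_1$ be the function
$g$ and the numbers $D$, $\Lambda$ of the second cell. Properties (b) and (c) for both cells give
$|g(t_0)-\hat g(t_0)|\le C\Lambda_1$. So the difference of the two functions of the pair, formed with
$\hat g$, has modulus at most $2D_1$ at both $t_0$ and $t_1$. But $t_1-t_0\ge Y_1/(2M)$. By (i) for
the second cell, this difference changes by at least $\frac12Y_1D_1^{-1/4}>4D_1$ between the two
points, a contradiction.

By Claims~\ref{cl:inh} and~\ref{cl:pair}, the good cells therefore carry at most $C|\cK|^2$ zeroes
that are not inherited. By~\eqref{eq:K}, $\bE|\cK|^2\le C$. The other cells and the initial segment
contribute $O(1)$ in expectation. This proves~\eqref{eq:step}, and with it Theorem~\ref{thm:exch}.
\hfill$\Box$

\end{document}
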